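# Scaling limits of random walks, harmonic profiles, and stationary states in Lipschitz domains: a proof by truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dello Schiavo, Portinale and Sau derived scaling limits for open exclusion and inclusion processes on Lipschitz domains from the uniform convergence of the dual random walk's semigroup and harmonic profile. We prove both convergences by one short elliptic argument, common to the Dirichlet, Robin and Neumann regimes and free of discrete heat kernel estimates. For slow or critical boundary in dimension $d\ge3$, we show that the uniform statements are false without a condition on the lattice. We prove them under a condition implied by the estimates on which the original proof relies. The hydrostatic limit and the stationary fluctuations follow with no such condition.

## 1. Introduction

A particle system coupled to reservoirs of unequal densities has a stationary non-equilibrium state which is rarely explicit. Its Gaussian fluctuations were obtained for one-dimensional symmetric exclusion in [LMO, GJMN]. Dello Schiavo, Portinale and Sau [DPS] treat the symmetric exclusion (SEP) and inclusion (SIP) processes on a bounded Lipschitz domain $\Omega\subset\mathbb R^d$, with mesh $\varepsilon$ and boundary rates of order $\varepsilon^{\beta-2}$.

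Their central result, [DPS, Thm. 3.1], is the uniform convergence of the one-particle semigroup to the Dirichlet ($\beta<1$), Robin ($\beta=1$) or Neumann ($\beta>1$) heat semigroup. Its stationary companion, [DPS, Thm. 3.2], concerns harmonic profiles. Each is proved separately in the three regimes. The proofs use the heat kernel bounds, Hölder estimates and local limit theorem of [CF], the convergence of local times of [Fa], an equicontinuity estimate uniform in $\beta$, and approximation by smooth domains.

**Main results.** Without any of these tools, we prove

- the convergence of semigroups, **Theorem 3.1**;
- the convergence of harmonic profiles, **Theorem 3.2**.

The resolvent and the harmonic profile solve the same kind of variational problem, and compactness gives convergence in $L^2$ of its solution $u_\varepsilon$. For smooth $\phi$ lying just above the limit, a truncation gives

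$$\max(u_\varepsilon-\phi)\le C\,\|(u_\varepsilon-\phi)_+\|_1^{1/(d+1)},$$

so the convergence is uniform.

One restriction is unavoidable: *as stated, [DPS, Thms. 3.1, 3.2] are false for $d\ge3$*. The lattice may contain a filament of macroscopic length along an edge of $\Omega$, see **Proposition 3.3**. For uniform convergence with $\beta\ge1$ we therefore assume a condition (G), which excludes filaments. It holds on all planar Lipschitz domains and all $C^1$ domains. It also holds whenever the heat kernel bounds quoted in [DPS, §4] from [CF, Fa] are valid, so we cover every case in which the original proof applies. We do not claim that (G) is necessary.

Convergence in $L^2$ needs no condition. We use these results to obtain

- the hydrodynamic limit, **Theorem 3.4**, where (G) enters only for SIP with $\beta\ge1$ and singular initial data;
- the hydrostatic limit, **Theorem 3.5**, and the stationary fluctuations, **Theorem 3.6**, in the full generality of [DPS].

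The local equilibrium statement [DPS, Thm. 3.10] is neither used nor reproved.

The ingredients are classical. Convergence of difference schemes by energy and compactness goes back to [CFL]; see [EGH] for a version with discrete traces. The truncation is Stampacchia's [St]. Daners [Da] used Maz'ya's inequality, the continuum form of (4.2), to bound solutions of Robin problems. The passage from $L^2$ to uniform convergence appears for Dirichlet problems on varying domains in [AD, Bu]. For the particle systems we keep the martingale decomposition of [DPS]. Their many-particle estimates are replaced by Lemma 6.2, an instance of the usual approximation of a local function by the range of the generator [KL].

**Organization of the paper.** The models are defined in §2 and the results are stated in §3. Three lattice lemmas occupy §4, and §5 proves Theorems 3.1 and 3.2. The particle systems are treated in §§6–7. The appendix, §8, discusses (G).

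## 2. Setting and models

Let $d\ge2$ and let $\Omega\ni0$ be a bounded connected Lipschitz domain with surface measure $\sigma$. Set $\delta(x)=\operatorname{dist}(x,\mathbb R^d\setminus\Omega)$. Fix $\beta\in\mathbb R$, and put $\kappa=\varepsilon^{\beta-1}$ and $\varrho=\mathbf 1_{\{\beta=1\}}$. Throughout, $\varepsilon$ is sufficiently small, and constants may depend on the fixed data but not on $\varepsilon$.

### 2.1. Lattice approximations

The setting is that of [DPS, §2]. The set $\Omega_\varepsilon$ consists of the points of $\varepsilon\mathbb Z^d$ joined to $0$ by lattice segments contained in $\Omega$. Two of its sites are neighbors, $x\sim y$, if $|x-y|=\varepsilon$. The sites with fewer than $2d$ neighbors form $\partial\Omega_\varepsilon$, and they satisfy $\delta\le\varepsilon$. The lattice points of any compact subset of $\Omega$ belong to $\Omega_\varepsilon$ for small $\varepsilon$.

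We are given weights $\alpha_\varepsilon$ on $\partial\Omega_\varepsilon$, extended by zero, such that

$$C^{-1}\le\alpha_\varepsilon\le C\ \text{ on }\partial\Omega_\varepsilon,\qquad \sigma_\varepsilon:=\varepsilon^{d-1}\sum_x\alpha_\varepsilon(x)\delta_x\to\sigma\ \text{ weakly}.\tag{2.1}$$

We are also given $\vartheta\in C_b(\mathbb R^d)$ and probability kernels $q_\varepsilon$ from $\partial\Omega_\varepsilon$ to a countable set of reservoirs outside $\Omega$, with $\sup_x\sum_zq_\varepsilon(x,z)|z-x|\to0$. The reservoirs enter only through $\vartheta_\varepsilon(x)=\sum_zq_\varepsilon(x,z)\vartheta(z)$, and

$$\max_{\partial\Omega_\varepsilon}|\vartheta_\varepsilon-\vartheta|\to0.\tag{2.2}$$

For $v:\Omega_\varepsilon\to\mathbb R$, let $\nabla^\varepsilon_iv(x)=\varepsilon^{-1}(v(x+\varepsilon e_i)-v(x))$ if both sites lie in $\Omega_\varepsilon$, and $0$ otherwise. We regard lattice functions as step functions on $\mathbb R^d$, constant on the cubes $x+[0,\varepsilon)^d$, $x\in\Omega_\varepsilon$, and zero elsewhere. Functions on $\Omega$ are also extended by zero. The symbols $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ refer to Lebesgue measure. The restriction to $\Omega_\varepsilon$ is denoted by $\Pi_\varepsilon$, and is omitted inside lattice expressions.

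The Lipschitz charts provide $c,r>0$, finitely many open sets $U_j$ covering $\{x\in\overline\Omega:\delta(x)\le r\}$, and unit vectors $n_j$ with

$$\delta(y+tn_j)\ge c\,(\delta(y)+t),\qquad y\in U_j\cap\Omega,\quad 0\le t\le r.\tag{2.3}$$

Put $K=2\sqrt d/c$, and call a lattice point *deep* if $\delta\ge K\varepsilon$ there. The condition announced above is:

**(G)** *There is $L$ such that, for all small $\varepsilon$, every site of $\partial\Omega_\varepsilon$ is within $L$ steps in $\Omega_\varepsilon$ of a deep site.*

### 2.2. Random walks and their continuum counterparts

The absorbed random walk has semigroup $P^\varepsilon_t$, with generator and Dirichlet form

$$A_\varepsilon v(x)=\varepsilon^{-2}\sum_{y\sim x}(v(y)-v(x))-\varepsilon^{\beta-2}\alpha_\varepsilon(x)v(x),\qquad \mathcal E_\varepsilon(v)=\|\nabla^\varepsilon v\|_2^2+\kappa\,\sigma_\varepsilon(v^2).$$

The harmonic profile $h_\varepsilon(x)$ is the expected value of $\vartheta_\varepsilon$ at the last site visited by the walk from $x$. Equivalently, $A_\varepsilon h_\varepsilon+\varepsilon^{\beta-2}\alpha_\varepsilon\vartheta_\varepsilon=0$.

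Let $P_t$ be the semigroup of the form $\int_\Omega|\nabla u|^2+\varrho\,\sigma(u^2)$, with domain $H^1_0(\Omega)$ if $\beta<1$ and $H^1(\Omega)$ otherwise. Write $\Delta$ for its generator. Let $\mathcal C=C_0(\Omega)$ if $\beta<1$, and $\mathcal C=C(\overline\Omega)$ otherwise. The continuum profile $h$ is

- the harmonic function with boundary values $\vartheta$, if $\beta<1$;
- the harmonic function in $H^1(\Omega)$ with $\partial_{\mathbf n}h+h=\vartheta$ weakly, if $\beta=1$;
- the constant $\sigma(\vartheta)/\sigma(1)$, if $\beta>1$.

We use the following continuum facts, which already underlie the formulation of the results in [DPS]; see [AB] and [Ni, §§3–4].

**(C1)** $P_t$ restricts to a strongly continuous contraction semigroup on $\mathcal C$.

**(C2)** The map $\vartheta\mapsto h$ is a linear contraction from $C(\partial\Omega)$ to $C(\overline\Omega)$. If $\beta<1$ and $\vartheta$ is smooth, then $h-\vartheta\in H_0^1(\Omega)$.

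### 2.3. Particle systems

Let $\varsigma=-1$, $\eta\in\{0,1\}^{\Omega_\varepsilon}$ and $0\le\vartheta\le1$ for SEP. Let $\varsigma=1$, $\eta\in\mathbb N_0^{\Omega_\varepsilon}$ and $\vartheta\ge0$ for SIP. In the process $\eta_t$, with generator $\mathcal L$, a particle

- jumps from $x$ to $y\sim x$ at rate $\varepsilon^{-2}\eta(x)(1+\varsigma\eta(y))$;
- is removed from $x$ at rate $\varepsilon^{\beta-2}\alpha_\varepsilon(x)\eta(x)(1+\varsigma\vartheta_\varepsilon(x))$;
- is created at $x$ at rate $\varepsilon^{\beta-2}\alpha_\varepsilon(x)\vartheta_\varepsilon(x)(1+\varsigma\eta(x))$.

There is a unique stationary law [FRS, §3].

## 3. Main results

### 3.1. Random walks and harmonic profiles

**Theorem 3.1** (Convergence of semigroups, §5). *For $f\in\mathcal C$, $T>0$ and $p=2$,*

$$\sup_{0\le t\le T}\|P_t^\varepsilon\Pi_\varepsilon f-\Pi_\varepsilon P_tf\|_p\to0.$$

*If $\beta<1$, or if (G) holds, the same is true for $p=\infty$.*

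**Theorem 3.2** (Convergence of harmonic profiles, §5). *We have $\|h_\varepsilon-\Pi_\varepsilon h\|_2\to0$ and $\sigma_\varepsilon((h_\varepsilon-h)^2)\to0$. If $\beta<1$, or if (G) holds, then $\|h_\varepsilon-\Pi_\varepsilon h\|_\infty\to0$.*

**Proposition 3.3** (On condition (G), §8).

(a) *(G) holds if $d=2$ or if $\Omega$ is $C^1$.*

(b) *(G) holds if the walk without absorption satisfies the bounds [DPS, (4.1), (4.4)].*

(c) *For each $d\ge3$ there is a Lipschitz domain on which, for any admissible weights, uniform convergence of semigroups fails for every $\beta\ge1$. Uniform convergence of harmonic profiles fails there for $1<\beta<2$ and suitable $\vartheta$.*

### 3.2. Hydrodynamic and hydrostatic limits

**Theorem 3.4** (Hydrodynamic limit, §6.3). *Assume that*

$$\mathbb E\|\eta_0\|_1^2+\varepsilon^d\max_x\mathbb E\,\eta_0(x)^2\le C,$$

*and that there is $\pi_0\in\mathcal C^*$ with $\langle\eta_0,f\rangle\to\pi_0(f)$ in probability for all $f\in\mathcal C$. If $\beta\ge1$, assume further either (G) or $\mathbb E\|\eta_0\|_2^2\le C$; the latter is automatic for SEP. Then, in probability,*

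$$\langle\eta_t,f\rangle\to\pi_0(P_tf)+\int_\Omega h\,(f-P_tf),\qquad t\ge0,\ f\in\mathcal C.$$

The further assumption cannot be dropped, see §8.3.

**Theorem 3.5** (Hydrostatic limit, §6.1). *At stationarity, $\langle\eta,f\rangle\to\int_\Omega hf$ in $L^2(\mathbb P)$ for every $f\in C(\overline\Omega)$.*

### 3.3. Stationary non-equilibrium fluctuations

Set $Y^\varepsilon_t(f)=\varepsilon^{-d/2}\langle\eta_t-h_\varepsilon,f\rangle$, $V(a,b)=a+b+2\varsigma ab$ and $\chi=h(1+\varsigma h)$. For $\beta>1$ let $\operatorname{cov}(f,g)=\chi\int_\Omega fg$. For $\beta\le1$ let

$$\operatorname{cov}(f,g)=\int_0^\infty\Big[\int_\Omega2\chi\,\nabla P_sf\cdot\nabla P_sg+\varrho\,\sigma\big(V(h,\vartheta)\,P_sf\,P_sg\big)\Big]ds.$$

This is the covariance of [DPS, §3.4], by the Leibniz rule and the identity $V(h,\vartheta)=2\chi+(\vartheta-h)(1+2\varsigma h)$. The test functions used there form the nuclear Fréchet space $\mathcal S=\bigcap_kD(\Delta^k)\subset\mathcal C$.

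**Theorem 3.6** (Stationary fluctuations, §7). *At stationarity, $(Y^\varepsilon_t(f))_{t\ge0,\,f\in\mathcal C}$ converges in finite-dimensional distributions to the centered Gaussian family with*

$$\mathbb E[Y_t(f)Y_s(g)]=\operatorname{cov}(P_{t-s}f,g),\qquad s\le t.$$

*The finite-dimensional distributions also converge as laws of $\mathcal S'$-valued variables, and the limit has a continuous $\mathcal S'$-valued version.*

## 4. Auxiliary results

**Lemma 4.1** (Sobolev inequality). *For every $v:\Omega_\varepsilon\to\mathbb R$, the total variation of the step function $v$ satisfies*

$$|Dv|(\mathbb R^d)\le C\big(\|\nabla^\varepsilon v\|_1+\sigma_\varepsilon(|v|)\big),\tag{4.1}$$

*and consequently*

$$\|v\|_{d/(d-1)}\le C\big(\|\nabla^\varepsilon v\|_1+\sigma_\varepsilon(|v|)\big).\tag{4.2}$$

*Proof.* The total variation is $\varepsilon^{d-1}\sum|v(x)-v(y)|$, summed over all edges of $\varepsilon\mathbb Z^d$. An edge with exactly one end in $\Omega_\varepsilon$ has that end in $\partial\Omega_\varepsilon$, so (2.1) gives (4.1). Then (4.2) is the Sobolev inequality in $BV(\mathbb R^d)$. ∎

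**Lemma 4.2** (Trace inequality). *There are numbers $\theta_\varepsilon\to0$ such that, for every $v:\Omega_\varepsilon\to\mathbb R$,*

$$\sigma_\varepsilon(|v|)\le C\big(\|v\|_1+\|\nabla^\varepsilon v\|_1\big)+\theta_\varepsilon\|v\|_\infty.\tag{4.3}$$

*Under (G) one may take $\theta_\varepsilon=0$.*

*Proof.* *Paths from deep points.* Let $y\in U_j$ be deep. By (2.3), $\delta\ge2\sqrt d\,\varepsilon$ on the segment $y+[0,r]n_j$, so the closed lattice cubes meeting this segment lie in $\Omega$. Their edges contain a path from $y$ to a site within $\sqrt d\,\varepsilon$ of $y+rn_j$. That site lies in the compact set $\{\delta\ge cr/2\}$, so the whole path lies in $\Omega_\varepsilon$. In particular, all deep points belong to $\Omega_\varepsilon$.

*Good sites.* Fix an integer $L\ge2\sqrt d\,K$, large enough for (G) if (G) holds. Call $x\in\partial\Omega_\varepsilon$ *good* if it is within $L$ steps of a deep site $y$, and *bad* otherwise. For good $x$ we have $\delta(y)\le(L+1)\varepsilon$. Go from $x$ to $y$, continue along the path just constructed, and erase loops. The resulting path $\gamma_x$ has at least $r/(2\varepsilon)$ sites and stays within $C\varepsilon$ of $y+[0,r]n_j$.

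Suppose that $\gamma_x$ and $\gamma_{x'}$ use the same $j$ and meet. After possibly exchanging them, $|y+tn_j-y'|\le C\varepsilon$ for some $t\in[0,r]$. Then (2.3) gives $ct\le\delta(y')+C\varepsilon\le C\varepsilon$, whence $|x-x'|\le C\varepsilon$. Thus each site lies on boundedly many paths. Comparing $v(x)$ with the values along $\gamma_x$ gives

$$|v(x)|\le\frac{2\varepsilon}r\sum_{z\in\gamma_x}|v(z)|+\varepsilon\sum_{z\in\gamma_x}\sum_i|\nabla_i^\varepsilon v(z)|.$$

Multiply by $\varepsilon^{d-1}\alpha_\varepsilon(x)$ and sum over good $x$. This proves (4.3) with $\theta_\varepsilon=\sigma_\varepsilon(\text{bad sites})$, which is zero under (G).

*Bad sites.* By Rademacher's theorem, $\partial\Omega$ has a tangent plane at $\sigma$-a.e. $\xi$. Let $n$ be the inner normal there, and choose a signed coordinate vector $e$ with $e\cdot n\ge1/\sqrt d$. Within distance $O(\varepsilon)$ of $\xi$, the domain lies between the half-spaces $\{(z-\xi)\cdot n>\pm o(\varepsilon)\}$. Hence, for small $\varepsilon$,

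$$\delta(x+s\varepsilon e)\ge\frac{s\varepsilon}{2\sqrt d},\qquad x\in\Omega\cap B(\xi,2\varepsilon),\quad 1\le s\le L.$$

If $x$ is a site, then $x+L\varepsilon e$ is deep, and so $x+\varepsilon e,\dots,x+L\varepsilon e$ all lie in $\Omega_\varepsilon$. Thus $B(\xi,2\varepsilon)$ eventually contains no bad site.

By dominated convergence, the union of the balls $B(x,2\varepsilon)$ over bad $x$ has $\sigma$-measure tending to zero. These balls have bounded overlap. Each has $\sigma$-measure at least $\varepsilon^{d-1}/C$, because $\delta(x)\le\varepsilon$. Therefore $\theta_\varepsilon\to0$. ∎

**Lemma 4.3** (Compactness). *Suppose that $\|v_\varepsilon\|_\infty+\|\nabla^\varepsilon v_\varepsilon\|_2\le C$. Every sequence $\varepsilon\to0$ has a subsequence along which, for some $v\in H^1(\Omega)$,*

$$v_\varepsilon\to v\ \text{ and }\ \nabla^\varepsilon v_\varepsilon\rightharpoonup\nabla v\ \text{ in }L^2,\qquad \sigma_\varepsilon(\phi v_\varepsilon^k)\to\sigma(\phi v^k)$$

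*for $k=1,2$ and all $\phi\in C(\overline\Omega)$.*

*Proof.* By (4.1), the $v_\varepsilon$ are bounded in $BV(\mathbb R^d)$. A subsequence converges in $L^1$, hence in $L^2$, and along a further one the gradients converge weakly. Summation by parts against $C_c^\infty(\Omega)$ identifies the weak limit as $\nabla v$.

For $\psi\in C^\infty(\mathbb R^d)$, apply (4.3) to $w^2$, where $w=v_\varepsilon-\Pi_\varepsilon\psi$. Since $\|\nabla^\varepsilon(w^2)\|_1\le C\|w\|_2\|\nabla^\varepsilon w\|_2$,

$$\limsup_{\varepsilon\to0}\sigma_\varepsilon\big((v_\varepsilon-\psi)^2\big)\le C\|v-\psi\|_{L^2(\Omega)}\big(1+\|\psi\|_{H^1(\Omega)}\big),$$

with $C$ independent of $\psi$. Also $\sigma_\varepsilon(\phi\psi^k)\to\sigma(\phi\psi^k)$ by (2.1). To conclude, let $\psi\to v$ in $H^1(\Omega)$, and hence in $L^2(\sigma)$. ∎

## 5. Proofs of Theorems 3.1 and 3.2

Consider the problem

$$\lambda\langle u_\varepsilon-f,v\rangle+\langle\nabla^\varepsilon u_\varepsilon,\nabla^\varepsilon v\rangle+\kappa\,\sigma_\varepsilon\big((u_\varepsilon-g)v\big)=0\qquad\text{for all }v:\Omega_\varepsilon\to\mathbb R\tag{5.1}$$

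with one of two kinds of data.

- *Resolvent:* $\lambda=1$, $f\in\mathcal C$ and $g=0$. Then $u_\varepsilon=(1-A_\varepsilon)^{-1}\Pi_\varepsilon f$, and we set $u=(1-\Delta)^{-1}f$.
- *Profile:* $\lambda=0$, $f=0$ and $g\in C_c^\infty(\mathbb R^d)$. We let $u$ be the continuum profile with boundary datum $g$.

By (C1) and (C2), $u\in C(\overline\Omega)$, and $u=g$ on $\partial\Omega$ if $\beta<1$.

The solution $u_\varepsilon$ is the unique minimizer of $\lambda\|v-f\|_2^2+\|\nabla^\varepsilon v\|_2^2+\kappa\sigma_\varepsilon((v-g)^2)$. Comparing it with its truncation at $\pm\max(\|f\|_\infty,\|g\|_\infty)$, and with $\Pi_\varepsilon g$, gives

$$\|u_\varepsilon\|_\infty+\|\nabla^\varepsilon u_\varepsilon\|_2^2+\kappa\,\sigma_\varepsilon\big((u_\varepsilon-g)^2\big)\le C.\tag{5.2}$$

### 5.1. Identification of the limit

**Lemma 5.1.** *We have $\|u_\varepsilon-\Pi_\varepsilon u\|_2\to0$ and $\sigma_\varepsilon((u_\varepsilon-u)^2)\to0$.*

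*Proof.* It suffices to show that every limit $\tilde u$ supplied by (5.2) and Lemma 4.3 equals $u$. Take $v=\Pi_\varepsilon\psi$ in (5.1), with $\psi\in C_c^\infty(\Omega)$ if $\beta<1$ and $\psi\in C^\infty(\mathbb R^d)$ otherwise. In the limit,

$$\lambda\int_\Omega(\tilde u-f)\psi+\int_\Omega\nabla\tilde u\cdot\nabla\psi+\varrho\,\sigma\big((\tilde u-g)\psi\big)=0.$$

If $\beta<1$, then $\kappa\to\infty$, and (5.2) also gives $\sigma((\tilde u-g)^2)=0$, that is, $\tilde u-g\in H_0^1(\Omega)$.

These conditions characterize $u$, except when $\beta>1$ and $\lambda=0$. In that case they say that $\tilde u$ is constant. The choice $v=1$ in (5.1) then gives $\sigma_\varepsilon(u_\varepsilon-g)=0$, so the constant is $\sigma(g)/\sigma(1)$. ∎

### 5.2. Uniform convergence

**Lemma 5.2.** *If $\beta<1$, or if (G) holds, then $\|u_\varepsilon-\Pi_\varepsilon u\|_\infty\to0$.*

*Proof.* Fix $\tau>0$ and $\phi\in C^\infty(\mathbb R^d)$ with $u<\phi<u+\tau$ on $\overline\Omega$. Constants below may depend on $\phi$. For $k\ge0$ define, on the lattice,

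$$v=(u_\varepsilon-\phi-k)_+,\qquad m(k)=\varepsilon^d\,\#\{v>0\},\qquad F(k)=\|v\|_1.$$

Test (5.1) with $v$. Since $\|\nabla^\varepsilon v\|_2^2\le\langle\nabla^\varepsilon(u_\varepsilon-\phi),\nabla^\varepsilon v\rangle$ and $\nabla^\varepsilon\phi$ is bounded,

$$\|\nabla^\varepsilon v\|_2^2+\kappa\,\sigma_\varepsilon\big((u_\varepsilon-g)v\big)\le C\big(\|\nabla^\varepsilon v\|_1+\|v\|_1\big).$$

We claim that

$$\|\nabla^\varepsilon v\|_2^2+\sigma_\varepsilon(v)\le C\big(\|\nabla^\varepsilon v\|_1+\|v\|_1\big).\tag{5.3}$$

If $\beta\ge1$, then $\kappa(u_\varepsilon-g)$ is bounded, and (5.3) follows from (4.3) with $\theta_\varepsilon=0$. If $\beta<1$, then $\phi>g$ on $\partial\Omega$. So for small $\varepsilon$ we have $\kappa(u_\varepsilon-g)\ge\kappa(\phi-g)\ge1$ at every boundary site where $v>0$, and (5.3) follows again.

The function $v$ is bounded, and $\nabla^\varepsilon v$ is supported on a set of measure at most $(d+1)m$. Hence $\|v\|_1\le Cm$ and $\|\nabla^\varepsilon v\|_1\le C\sqrt m\,\|\nabla^\varepsilon v\|_2$. Inserting these bounds in (5.3) gives $\|\nabla^\varepsilon v\|_2^2\le Cm$, and then $\|\nabla^\varepsilon v\|_1+\sigma_\varepsilon(v)\le Cm$. By Hölder's inequality and (4.2),

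$$F\le m^{1/d}\|v\|_{d/(d-1)}\le Cm^{1+1/d}.$$

Now $F$ is piecewise linear with $F'=-m$. Thus $(F^{1/(d+1)})'\le-1/C$ almost everywhere on $\{F>0\}$, and therefore

$$\max_{\Omega_\varepsilon}(u_\varepsilon-\phi)\le CF(0)^{1/(d+1)}\le C\|u_\varepsilon-\Pi_\varepsilon u\|_1^{1/(d+1)}.$$

The right side vanishes by Lemma 5.1, so $\limsup_\varepsilon\max(u_\varepsilon-u)\le\tau$. Let $\tau\to0$, and repeat the argument with the data $-f,-g$. ∎

### 5.3. Conclusion

*Proof of Theorem 3.1.* We use the Trotter–Kato theorem [EK, Thm. 1.6.1]. It concerns strongly continuous contraction semigroups on Banach spaces linked by uniformly bounded linear maps $\Pi_\varepsilon$. It gives convergence locally uniformly in time, provided that each $u$ in the domain of the limit generator $\Delta$ admits $u_\varepsilon$ with

$$\|u_\varepsilon-\Pi_\varepsilon u\|+\|A_\varepsilon u_\varepsilon-\Pi_\varepsilon\Delta u\|\to0.$$

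Apply it to $\mathcal C$ and $L^p(\Omega_\varepsilon)$. Given $u$, put $f=u-\Delta u\in\mathcal C$ and $u_\varepsilon=(1-A_\varepsilon)^{-1}\Pi_\varepsilon f$. Then $A_\varepsilon u_\varepsilon-\Pi_\varepsilon\Delta u=u_\varepsilon-\Pi_\varepsilon u$. This tends to zero by Lemma 5.1 for $p=2$, and by Lemma 5.2 for $p=\infty$. ∎

*Proof of Theorem 3.2.* Choose $g\in C_c^\infty(\mathbb R^d)$ with $|g-\vartheta|\le\tau$ on $\overline\Omega$, and let $u_\varepsilon,u$ be the corresponding profiles. The discrete maximum principle and (2.2) give $\|h_\varepsilon-u_\varepsilon\|_\infty\le\tau+o(1)$, while (C2) gives $\|h-u\|_\infty\le\tau$. Apply Lemmas 5.1 and 5.2, and let $\tau\to0$. ∎

## 6. Proofs of Theorems 3.4 and 3.5

### 6.1. Duality, martingales, and the hydrostatic limit

SIP satisfies the duality relation $\mathbb E_\eta D(\xi,\eta_t)=\widehat{\mathbb E}_\xi D(\xi_t,\eta)$ [FRS, §2]. Here $\xi_t$ consists of a fixed number of particles, all of which are eventually absorbed. The function $D(\xi,\eta)$ is $\prod_x\binom{\eta(x)}{\xi(x)}$ times a factor $\vartheta_\varepsilon(x)$ for each particle absorbed from $x$. Consequently

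$$\sup_{\varepsilon,x}\mathbb E_{\rm stat}\,\eta(x)^k<\infty\quad(k\ge1),\qquad \sup_{t,x}\mathbb E\,\eta_t(x)^2\le C\big(1+\max_x\mathbb E\,\eta_0(x)^2\big).\tag{6.1}$$

For SEP these bounds are trivial. For fixed $\varepsilon$, the number of particles is dominated by a linear birth process with immigration, which justifies the uses of Dynkin's formula below.

From the rates, $\mathcal L\eta(x)=A_\varepsilon(\eta-h_\varepsilon)(x)$. Hence $s\mapsto Y^\varepsilon_s(P^\varepsilon_{t-s}v)$, $s\le t$, is a martingale. Its predictable quadratic variation has density $\Gamma_{\eta_s}(P^\varepsilon_{t-s}v)$, where

$$\Gamma_\eta(v)=\sum_{i=1}^d\big\langle V_i,(\nabla_i^\varepsilon v)^2\big\rangle+\kappa\,\sigma_\varepsilon(V_0v^2).$$

The coefficients $V_i(x)=V(\eta(x),\eta(x+\varepsilon e_i))$ and $V_0(x)=V(\eta(x),\vartheta_\varepsilon(x))$ are nonnegative. We shall also use the energy identity

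$$2\int_0^t\mathcal E_\varepsilon(P_s^\varepsilon v)\,ds=\|v\|_2^2-\|P^\varepsilon_tv\|_2^2.\tag{6.2}$$

*Proof of Theorem 3.5.* Index the stationary process by $\mathbb R$. For fixed $\varepsilon$, the martingale above tends to zero in $L^2$ as $s\to-\infty$. By (6.1), $\mathbb E\Gamma_\eta\le C\mathcal E_\varepsilon$, so (6.2) gives $\mathbb E\,Y^\varepsilon_t(v)^2\le C\|v\|_2^2$. Equivalently,

$$\mathbb E_{\rm stat}\Big[\Big(\sum_xb(x)\big(\eta(x)-h_\varepsilon(x)\big)\Big)^2\Big]\le C\sum_xb(x)^2\qquad\text{for all }b.\tag{6.3}$$

Take $b=\varepsilon^df$ and use Theorem 3.2. ∎

### 6.2. Gradients and pairs

**Lemma 6.1.** *Let $f\in\mathcal C$ and $T>0$. Then $\nabla^\varepsilon P^\varepsilon_sf\to\nabla P_sf$ in $L^2([0,T]\times\mathbb R^d)$, and*

$$\int_0^T\kappa\,\sigma_\varepsilon\big(\phi\,(P^\varepsilon_sf)^2\big)\,ds\to\varrho\int_0^T\sigma\big(\phi\,(P_sf)^2\big)\,ds,\qquad\phi\in C(\overline\Omega).$$

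*Proof.* The gradients are bounded in $L^2([0,T]\times\mathbb R^d)$ by (6.2). They converge weakly by Theorem 3.1 and summation by parts. Since $\mathcal E_\varepsilon(P_s^\varepsilon f)\le C/s$, Lemma 4.3 applies at each $s>0$, and dominated convergence gives the second assertion for $\beta=1$.

In every regime, therefore, the bulk and boundary parts of $\int_0^T\mathcal E_\varepsilon(P^\varepsilon_sf)\,ds$ each have lower limit at least their continuum counterpart. By (6.2) and Theorem 3.1, their sum converges to the continuum sum. So both parts converge. This makes the convergence of gradients strong, and shows that the boundary part vanishes if $\beta\ne1$. ∎

Put $D_{x,y}=\eta(x)\eta(y)$ for $x\neq y$, and $D_{x,x}=\binom{\eta(x)}2$. Given $a\in C_c^\infty(\Omega)$, set

$$Q_z=\varepsilon^d\sum_xa(x)D_{x,x+\varepsilon z},\qquad z\in\mathbb Z^d.$$

**Lemma 6.2.** *Fix $a$, $1\le i\le d$ and $\tau>0$. There are a finitely supported probability $b$ on $\mathbb Z^d$ with $\sum_zb(z)^2\le\tau^2$, and a linear combination $H$ of finitely many $Q_z$ with coefficients independent of $\varepsilon$, such that*

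$$Q_{e_i}=\sum_zb(z)Q_z-\varepsilon^2\mathcal LH+O\big(\varepsilon\|\eta\|_2^2\big),\qquad |H|+\varepsilon^2|\mathcal LH|\le C\|\eta\|_2^2.$$

*Proof.* Let $w(z)=1+\varsigma\mathbf 1_{\{z=0\}}$ and $Z=\{z\in\mathbb Z^d:w(z)>0\}$. For $x,y\notin\partial\Omega_\varepsilon$ with $w(x-y)>0$, the rates give

$$\varepsilon^2\mathcal LD_{x,y}=\sum_{x'\sim x}w(x'-y)(D_{x',y}-D_{x,y})+\sum_{y'\sim y}w(y'-x)(D_{x,y'}-D_{x,y}).$$

Sum against $a$. Shifting the argument of $a$ by one site costs $O(\varepsilon)$, so for fixed $z\in Z$

$$\varepsilon^2\mathcal LQ_z=2\sum_{|z'-z|=1}w(z')(Q_{z'}-Q_z)+O\big(\varepsilon\|\eta\|_2^2\big).\tag{6.4}$$

Let $\mathsf p$ be the stochastic matrix on $Z$ with $\mathsf p(z,z')=w(z')/(8d)$ for neighbors and the remaining mass on the diagonal. It is irreducible, as $d\ge2$, and reversible for the infinite measure $w$. So it is not positive recurrent, and

$$\sum_z\frac{\mathsf p^n(e_i,z)^2}{w(z)}=\mathsf p^{2n}(e_i,e_i)\to0.$$

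Take $n$ large, $b=\mathsf p^n(e_i,\cdot)$ and $H=(16d)^{-1}\sum_{k<n}(\mathsf p^kQ)_{e_i}$. Then (6.4) telescopes to the claimed identity. The bounds follow from $|Q_z|\le C\|\eta\|_2^2$. ∎

### 6.3. Proof of Theorem 3.4

The martingale of §6.1 gives

$$\langle\eta_t,f\rangle=\langle\eta_0,P^\varepsilon_tf\rangle+\langle h_\varepsilon,f-P^\varepsilon_tf\rangle+N,\qquad \mathbb EN^2=\varepsilon^d\int_0^t\mathbb E\,\Gamma_{\eta_s}(P^\varepsilon_{t-s}f)\,ds.$$

The first two terms have the required limit by Theorems 3.1 and 3.2. Here we pair the $L^1$ bound on $\eta_0$ with $p=\infty$, or the $L^2$ bound with $p=2$.

By (6.1) and (6.2), $\mathbb EN^2\le C\|f\|_2^2$ for every lattice function $f$. The choice $f=1$ therefore shows that $\sup_s\mathbb E\|\eta_s\|_1^2\le C$.

It remains to prove $\mathbb EN^2\to0$. The terms of $\Gamma_\eta$ which are affine in $\eta$, including the whole boundary term, contribute $O(\varepsilon^{d/2})$. The others are multiples of

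$$\int_0^t\big\langle W_s,(\nabla_i^\varepsilon P^\varepsilon_{t-s}f)^2\big\rangle ds,\qquad W_s(x)=\varepsilon^d\,\mathbb E[\eta_s(x)\eta_s(x+\varepsilon e_i)]\in[0,C].$$

The squared gradients converge in $L^1$ by Lemma 6.1. So it suffices that $\int_0^t\langle W_s,a\rangle\,ds\to0$ for $0\le a\in C_c^\infty(\Omega)$.

Apply Lemma 6.2. We have $\varepsilon^d\sum_zb(z)Q_z\le\tau\|a\|_\infty\|\eta\|_1^2$ and $\varepsilon^d\mathbb E\|\eta_s\|_2^2\le C$. Dynkin's formula for $H$ then yields

$$\int_0^t\langle W_s,a\rangle\,ds=\varepsilon^d\int_0^t\mathbb E\,Q_{e_i}(\eta_s)\,ds\le C\tau+O(\varepsilon),$$

with $C$ independent of $\tau$. Let $\varepsilon\to0$ and then $\tau\to0$. ∎

## 7. Proof of Theorem 3.6

In this section the process is stationary and indexed by $\mathbb R$.

### 7.1. Boltzmann–Gibbs principle

**Lemma 7.1.** *Let $I$ be a bounded interval, and let deterministic functions $a_\varepsilon$ converge in $L^1(I\times\mathbb R^d)$ to a function $a$ vanishing outside $I\times\Omega$. Then, for $1\le i\le d$,*

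$$\int_I\langle a_\varepsilon(s),V_i(\eta_s)\rangle\,ds\to\int_I\int_\Omega2\chi a\qquad\text{in }L^1(\mathbb P).$$

*Moreover, $\mathbb E\big|\sigma_\varepsilon\big(v\,(V_0-V(h,\vartheta))\big)\big|\to0$ uniformly over deterministic $v$ with $\|v\|_\infty\le1$.*

*Proof.* The function $V_0$ is affine in $\eta$, and the squares of the masses of $\sigma_\varepsilon$ sum to $O(\varepsilon^{d-1})$. So the second assertion follows from (6.3), Theorem 3.2 and (2.2).

For the first, $\mathbb EV_i\le C$. By density and linearity we may therefore take $a_\varepsilon=\Pi_\varepsilon a$ with $a\in C_c^\infty(\Omega)$ independent of time. The terms of $V_i$ linear in $\eta$ converge by (6.3) and Theorem 3.2. It remains to show that $\int_IQ_{e_i}(\eta_s)\,ds\to|I|\int ah^2$.

Apply Lemma 6.2. The Dynkin martingale of $H$ over $I$ has variance $-2|I|\,\mathbb E[H\mathcal LH]=O(\varepsilon^{-2})$ by (6.1). Hence $\int_I\varepsilon^2\mathcal LH(\eta_s)\,ds=O(\varepsilon)$ in $L^2(\mathbb P)$.

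By (6.3), on the support of $a$ the sums $\sum_zb(z)(\eta-h_\varepsilon)(x+\varepsilon z)$ have $L^2(\mathbb P)$-norm at most $C\tau$. Also $b(0)\le\tau$. Thus $\sum_zb(z)Q_z$ is within $C\tau$ in $L^1(\mathbb P)$ of

$$\varepsilon^d\sum_xa(x)\,\eta(x)\sum_zb(z)\,h_\varepsilon(x+\varepsilon z).$$

This tends to $\int ah^2$ by (6.3) and Theorem 3.2. Finally let $\tau\to0$. ∎

### 7.2. Conclusion of the proof

Fix finitely many $t_j\ge0$ and $f_j\in\mathcal C$. Put $v^\varepsilon_s=\sum_{j:t_j\ge s}P^\varepsilon_{t_j-s}f_j$, and define $v_s$ in the same way from $P_t$. The variable $\sum_jY^\varepsilon_{t_j}(f_j)$ is the terminal value of the martingale

$$s\longmapsto\sum_jY^\varepsilon_{s\wedge t_j}\big(P^\varepsilon_{(t_j-s)_+}f_j\big).$$

This martingale starts from $0$ at $s=-\infty$ and has jumps at most $C\varepsilon^{d/2}$. Its total predictable quadratic variation is $\int_{\mathbb R}\Gamma_{\eta_s}(v_s^\varepsilon)\,ds$.

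For square-integrable martingales with uniformly vanishing jumps, convergence in probability of this quantity to a constant $\Sigma$ implies convergence of the terminal value to $\mathcal N(0,\Sigma)$ [LS, Ch. 5, §5]. We split the integral at $s=-T$.

*The part $s\ge-T$.* By Lemmas 6.1 and 7.1, applied between consecutive times $t_j$, this part converges in $L^1(\mathbb P)$ to

$$\int_{-T}^\infty\Big[\int_\Omega2\chi|\nabla v_s|^2+\varrho\,\sigma\big(V(h,\vartheta)v_s^2\big)\Big]ds.\tag{7.1}$$

*The part $s<-T$.* This equals $B(v^\varepsilon_{-T})$, where

$$B(v)=\int_0^\infty\Gamma_{\eta_{-T-s}}(P_s^\varepsilon v)\,ds$$

is a nonnegative random quadratic form with $\mathbb EB(v)\le C\|v\|_2^2$. Let $\varepsilon\to0$ and then $T\to\infty$. If $\beta\le1$, then $v^\varepsilon_{-T}\to0$ in $L^2$, and this part vanishes. If $\beta>1$, then $v^\varepsilon_{-T}$ tends to the constant $\bar v=|\Omega|^{-1}\sum_j\int_\Omega f_j$, and we must find the limit of $B(1)$.

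*The constant mode, $\beta>1$.* Put $\ell=\sigma(1)/|\Omega|$ and $\psi_s=e^{-\ell\kappa s}$, regarded as a constant function on $\Omega_\varepsilon$. We claim that

$$\int_0^\infty\mathcal E_\varepsilon(P_s^\varepsilon1-\psi_s)\,ds\to0.\tag{7.2}$$

On expanding, both diagonal terms tend to $|\Omega|/2$, by (6.2) and (2.1). The cross term is $-2\sigma_\varepsilon(U_\varepsilon)$, where $U_\varepsilon=\kappa\int_0^\infty\psi_sP_s^\varepsilon1\,ds$. This function takes values in $[0,1/\ell]$ and solves $(\ell\kappa-A_\varepsilon)U_\varepsilon=\kappa$. Testing with $U_\varepsilon$ and with $1$ gives

$$\|\nabla^\varepsilon U_\varepsilon\|_2^2\le C\kappa\to0,\qquad \ell\langle U_\varepsilon,1\rangle+\sigma_\varepsilon(U_\varepsilon)\to|\Omega|.$$

By Lemma 4.3, every limit of $U_\varepsilon$ is a constant $U$ with $2\sigma(1)U=|\Omega|$. So $\sigma_\varepsilon(U_\varepsilon)\to|\Omega|/2$, which proves (7.2).

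Since $\mathbb E\Gamma_\eta\le C\mathcal E_\varepsilon$, we may replace $P_s^\varepsilon1$ by $\psi_s$ in $B(1)$. Lemma 7.1 then gives, in $L^1(\mathbb P)$,

$$B(1)=\int_0^\infty\kappa e^{-2\ell\kappa s}\,\sigma_\varepsilon\big(V_0(\eta_{-T-s})\big)\,ds+o(1)\to\frac{\sigma(V(h,\vartheta))}{2\ell}=\chi|\Omega|.$$

The last equality holds because $h$ is the $\sigma$-average of $\vartheta$.

*The variance.* Thus $\Sigma$ is (7.1) with $T=\infty$, plus $\chi|\Omega|\bar v^2$ if $\beta>1$. In the latter case,

$$\int_\Omega fg=2\int_0^\infty\!\!\int_\Omega\nabla P_sf\cdot\nabla P_sg\,ds+|\Omega|^{-1}\int_\Omega f\int_\Omega g.$$

Expanding the squares shows, in all regimes, that $\Sigma$ is the variance of $\sum_jY_{t_j}(f_j)$. The Cramér–Wold device proves the first assertion.

Lévy's continuity theorem on duals of nuclear Fréchet spaces [Fe] turns this into convergence of $\mathcal S'$-valued variables. Finally, let $\varphi_n$ be the normalized eigenfunctions of $-\Delta$, whose eigenvalues $\lambda_n$ grow like $n^{2/d}$. Then $\mathbb E\,Y_0(\varphi_n)^2\le C$ and $\mathbb E(Y_t(\varphi_n)-Y_s(\varphi_n))^2\le C\lambda_n|t-s|$. Kolmogorov's criterion for Gaussian processes gives a continuous version in $D(\Delta^k)'$ for large $k$. ∎

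## 8. Appendix: proof of Proposition 3.3

### 8.1. Part (a)

If $\Omega$ is $C^1$, the last step of the proof of Lemma 4.2 applies uniformly in $\xi\in\partial\Omega$. So there are no bad sites for small $\varepsilon$.

Let $d=2$ and $x\in\partial\Omega_\varepsilon$. Take orthogonal coordinates $(s,t)$ centered at $x$, with unit length $\varepsilon$, in which $\Omega$ is locally $\{t>\varphi(s)\}$ and $\varphi$ is $M$-Lipschitz. Follow a self-avoiding path of lattice segments in $\Omega$ from $x$ towards the origin, until it leaves $B(x,R)$. This path $\gamma$ has $O(R^2)$ steps, so we are done if it contains a deep site.

Otherwise $0<t-\varphi(s)\le C$ along $\gamma$, whence $|t|\le C+M|s|$ there. For a sufficiently large constant $R$, the path reaches $|s|=4$. Say that a subarc crosses the strip $0\le s\le4$.

Choose a lattice path descending within distance $\sqrt2$ of the line $s=2$, starting from a deep site above $\gamma$ at bounded height. It leaves $\Omega$ after boundedly many steps. From its first point outside $\Omega$, continue straight down. The resulting curve crosses the strip from above the subarc to below it, and so meets $\gamma$. The straight part lies outside $\Omega$, so it is the lattice part which meets $\gamma$, and the two share a site. Hence $x$ is within boundedly many steps of a deep site. ∎

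### 8.2. Part (b)

For the walk $X$ without absorption and $\varepsilon^2\le t\le1$, the two bounds give

$$\mathbf P_x(X_t=y)\le C\varepsilon^dt^{-d/2},\qquad\mathbf P_x(|X_t-x|>R\sqrt t)\le Ce^{-R/C}.$$

Choose $R$ so that the second bound is at most $1/4$, and let $t=n\varepsilon^2$. Since $\partial\Omega$ is Lipschitz, $B(x,R\sqrt t)$ contains at most $Cn^{(d-1)/2}$ sites which are not deep. So $X_t$ is deep with probability at least $3/4-Cn^{-1/2}$, which exceeds $1/2$ for a fixed large $n$.

With probability at least $3/4$, the walk has made at most $8dn$ jumps by time $t$. The two events intersect, so (G) holds with $L=8dn$. ∎

### 8.3. Part (c)

Consider the norm $N(s,t)=\frac12|s+t|+2|s-t|$ on $\mathbb R^2$, and set

$$\Omega=\big\{x\in\mathbb R^d:\ N(x_1,x_2)<1+(x_3)_+,\ \ |x_i|<1\text{ for }i\ge3\big\}.$$

This is the union of two bounded convex neighborhoods of $0$. It is therefore star-shaped with respect to a ball, and hence Lipschitz [Ma, §1.1.8].

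Let $\zeta$ be the largest multiple of $\varepsilon$ less than $1$. All lattice points with $x_1=x_2=\zeta$ and $|x_i|<1$ for $i\ge3$ belong to $\Omega_\varepsilon$. Indeed, they are joined by lattice segments in $\Omega$ to sites near the interior point $(1,1,\frac12,0,\dots,0)$. On the other hand,

$$N(\zeta\pm\varepsilon,\zeta)=N(\zeta,\zeta\pm\varepsilon)\ge\zeta+\tfrac32\varepsilon>1.$$

So at such sites the walk cannot change its first two coordinates while $x_3\le0$.

Start it from such sites $x_\varepsilon\to\xi=(1,1,-\frac12,0,\dots,0)$. By Doob's inequality, its third coordinate moves by $1/4$ before time $t$ with probability at most $32t$. Otherwise the walk is absorbed or stays within $2\varepsilon$ of $\partial\Omega$. Choose $f_n\in C_c(\Omega)$ with $0\le f_n\uparrow1$ on $\Omega$. Then

$$P_t^\varepsilon f_n(x_\varepsilon)\le32t\qquad\text{for all small }\varepsilon.$$

Let $\beta\ge1$. Uniform convergence would give $P_tf_n(\xi)\le32t$. The operator $P_t:L^2\to L^\infty$ is bounded, by [Dav, Thm. 2.4.4] and domination by the Neumann semigroup. Hence $P_tf_n\to P_t1$ uniformly, and $P_t1(\xi)\le32t$ for every $t>0$. This contradicts (C1).

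If $1<\beta<2$, the absorption rate at these sites diverges. The walk is then absorbed within $o(1)$ of $\xi$ with probability tending to one. So $h_\varepsilon(x_\varepsilon)\to\vartheta(\xi)$, which need not equal $h=\sigma(\vartheta)/\sigma(1)$. ∎

The same domain shows that the further assumption in Theorem 3.4 cannot be dropped. Take SIP with $d\ge4$, $\beta\ge1$ and $\vartheta=0$. Put $\lfloor\varepsilon^{-2}\rfloor$ particles on each site with $x_1=x_2=\zeta$ and $|x_3+\frac12|\le\frac18$. The other assumptions hold with $\pi_0(1)>0$, whereas $\mathbb E\langle\eta_t,f_n\rangle\le Ct$ for small $\varepsilon$. The conclusion would force $\pi_0(P_t1)\le Ct$, which fails as $t\to0$.

**Remark 8.1.** Uniform convergence can be restored on every Lipschitz domain by deleting the sites more than $L$ steps from all deep sites, with $L$ fixed and large, and using weights satisfying (2.1) on the new boundary. Indeed, the new boundary sites satisfy $\delta\le(K+1)\varepsilon$ and are all good. By (2.3), the paths from deep points in Lemma 4.2 contain boundedly many sites which are not deep, so they survive. Thus §§4–5 apply with $\theta_\varepsilon=0$. A related modification of the lattice is used in [BC].
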